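\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Transitive groups and the sizes of their minimal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite permutation group. A {\em base\/} for $G$ is a set of points whose
pointwise stabiliser is trivial, and $\cM(G)$ denotes the set of sizes of the bases that are
minimal under inclusion. Dalla Volta, Mastrogiacomo and Spiga conjectured that every non-empty
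finite set $X$ of integers greater than $1$ is equal to $\cM(G)$ for some transitive group $G$.
In this paper we prove their conjecture. The group can be chosen to be metabelian, or to be
the full automorphism group of a connected vertex-transitive graph, and the greatest length of an
irredundant base can be given any value not less than $\max X$.
We show also that if $X$ contains $2$ and $3$, then $X$ is realised by a transitive action of the
simple group $\PSL(2,p^f)$, for every prime $p$ and all sufficiently large $f$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bases have been used in the study of permutation groups since the nineteenth century, when they
served to bound the orders of primitive groups. An element of a permutation group is determined by
its effect on a base, and for this reason bases are also fundamental to computation with such groups.
In graph theory, a base for the automorphism group of a graph is known as a
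{\em determining set}; see \cite{Boutin}.

Unlike the bases of a vector space, the minimal bases of a permutation group need not all have the
same size. The same is true of the {\em irredundant\/} bases, which are the ones obtained by choosing
points one at a time, each moved by the stabiliser of its predecessors.
Cameron and Fon-Der-Flaass \cite{CF} proved that the irredundant bases all have the same length precisely
when they are the bases of a matroid. For general groups, Margolis and Rhodes \cite{MR} have
related bases to Boolean representable simplicial complexes.

A finite permutation group $G$ therefore has two associated sets of integers: the set $\cM(G)$ of
sizes of its minimal bases, and the set $\cI(G)$ of lengths of its irredundant bases.
The possibilities for the second are known. Cameron showed that $\cI(G)$ is always an interval
(see \cite[Theorem 1.1]{DMS}), and every interval of integers greater than $1$
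occurs for a transitive group \cite{DMS}, and indeed for a primitive group \cite{Mastro}.

The set $\cM(G)$ was investigated by Dalla Volta, Mastrogiacomo and Spiga \cite{DMS}.
They proved that every non-empty finite set of positive integers occurs as $\cM(G)$ if $G$ is allowed
to be intransitive. For transitive groups they obtained all intervals not containing $1$,
and certain sets that are not intervals, but they point out that even $\{4,6\}$ was beyond
their methods. A transitive group with a base of size $1$ is regular, and they conjectured that this
gives the only restriction \cite[Conjecture 1.4]{DMS}:
\begin{quote}
{\em Every non-empty finite set of integers greater than $1$ is equal to $\cM(G)$ for some finite
transitive permutation group $G$.}
\end{quote}
In contrast, they conjectured that $\cM(G)$ is an interval whenever $G$ is primitive
\cite[Conjecture 1.5]{DMS}.

In this paper we prove the first of these conjectures. In fact our main theorem
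(Theorem~\ref{thm:main}) determines all the pairs $(\cM(G),\cI(G))$ that occur for transitive groups.
Apart from the regular case, they are the pairs $(X,\{\min X,\dots,k\})$ with $1\notin X$ and $k\ge\max X$.
Each of them occurs for a metabelian group, and also for the full automorphism groups of infinitely
many connected vertex-transitive graphs.

The proof has three steps. First we attach a transitive group to each simplicial complex with a
vertex-regular group of symmetries, in such a way that minimal bases correspond to minimal non-faces.
Next we obtain a complex whose minimal non-faces have the required sizes from a Cartesian product
of complete graphs, with one factor for each size. Finally we replace the vertices of the complex by
large fibres, and join these so as to produce a graph with no unwanted automorphisms.

These groups have large intransitive abelian normal subgroups, and one may ask whether such subgroups
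are responsible for the gaps in $\cM(G)$. Our second theorem (Theorem~\ref{thm:simple}) shows that
they are not. Every finite set of integers greater than $1$ that contains $2$ and $3$ is realised by
a transitive action of a simple group $\PSL(2,q)$. Here the building blocks are spaces of matrices
of trace zero, placed inside a Sylow subgroup. It follows that the second conjecture becomes false if
`primitive' is weakened to `quasiprimitive'. These actions are imprimitive, and we do not
decide the second conjecture itself.

\section{Preliminaries}
\label{sec:prelims}

All groups and graphs in this paper are finite, all permutation groups are non-trivial, and all graphs are
simple and undirected. Groups act on the left.

Let $G$ be a permutation group on $\Omega$. We write $G_{(B)}$ for the pointwise stabiliser of a subset
$B$ of $\Omega$. Thus $B$ is a {\em base\/} if $G_{(B)}=1$, and it is a {\em minimal base\/} if also
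$G_{(B\setminus\{\omega\})}\ne 1$ for every $\omega\in B$. A sequence $(\omega_1,\dots,\omega_\ell)$ is an
{\em irredundant base\/} if
$$
G>G_{\omega_1}>G_{\omega_1,\omega_2}>\dots>G_{\omega_1,\dots,\omega_\ell}=1 .
$$
Every ordering of a minimal base is irredundant. Hence $\cM(G)\subseteq\cI(G)$, and these two sets have
the same least element. We need the following theorem of Cameron only for the necessity of the
conditions in our main theorem.

\begin{Theorem} {\rm (\cite[Theorem 1.1]{DMS})} \label{thm:interval}
For every permutation group $G$, the set $\cI(G)$ is an interval of integers.
\end{Theorem}

A {\em graphical regular representation}, or {\em GRR}, of a group $Q$ is a graph with vertex-set $Q$
whose automorphisms are precisely the left multiplications by elements of $Q$.

\begin{Theorem} {\rm (Godsil \cite{Godsil})} \label{thm:grr}
Every non-soluble finite group has a GRR.
\end{Theorem}

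The complement of a GRR is a GRR, so the valency can be taken to be at most $(|Q|-1)/2$.
Also a GRR on three or more vertices is connected, since a disconnected vertex-transitive graph of that
order has a non-trivial automorphism that fixes a vertex.

For a finite set $I$, the {\em cube\/} on $\bF_2^{\,I}$ is the graph in which two vectors are adjacent
when they differ in exactly one coordinate. We use the standard fact that every isomorphism between two
cubes consists of a bijection between their sets of coordinates, followed by a translation.

The graphs we construct have large valency. The next observation shows that this cannot be avoided:
for example, a connected graph realising $\{2,n\}$ must have valency at least $2^{n-4}$.

\begin{Proposition} \label{prop:valency}
Let $G$ be a group of automorphisms of a connected regular graph of valency $d$, and let $b=\min\cM(G)$.
If $m<m'$ are consecutive members of $\cM(G)$, then $m'-m\le b+\log_2 d$.
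\end{Proposition}
\begin{proof}
We may suppose that $m'>m+1$. Let $B$ be a minimal base of size $m'$. For a $b$-tuple $P$ of vertices
(with repetitions allowed), let $t(P)$ be the least size of a subset $B_0$ of $B$ such that $B_0\cup P$ is a base.
If $B_0$ has this least size, then every minimal base inside $B_0\cup P$ contains $B_0$.
Hence $\cM(G)$ has a member between $t(P)$ and $t(P)+b$.

Suppose $P'$ is obtained from $P$ by replacing one entry $w$ by a neighbour $w'$, and that $B_0\cup P'$ is a base.
Then $G_{(B_0\cup P)}$ fixes $w$, and the stabiliser of $w'$ in it is trivial, so its order is at most $d$.
It can therefore be made trivial by fixing at most $\log_2 d$ further points of $B$.
This gives $t(P)\le t(P')+\log_2 d$.

Now $t(P)=m'-1$ if all entries of $P$ are equal to one point of $B$, while $t(P)=0$ if $P$ is a base.
By connectedness there are tuples $P$ and $P'$ as above with $t(P)>m\ge t(P')$, and then
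$m'\le t(P)+b\le m+\log_2 d+b$.
\end{proof}

\section{Minimal bases and simplicial complexes}
\label{sec:complexes}

In this section we turn the problem into one about families of sets.

Let $Q$ be a group. By a {\em $Q$-complex\/} we mean a family $\Delta$ of subsets of $Q$, called {\em faces},
which is closed under taking subsets and under left translation, and which contains all singletons but not $Q$ itself.
In particular $\emptyset\in\Delta$. A {\em minimal non-face\/} is a subset of $Q$ that is not a face, but all of whose
proper subsets are faces. Such a set has at least two elements.

For each $x\in Q$, define
$$
\Delta_x=\{\sigma\in\Delta : x\notin\sigma\}
\quad\hbox{and}\quad
\Omega_x=\{x\}\times\bF_2^{\,\Delta_x}.
$$
We call $\Omega_x$ the {\em fibre\/} over $x$, and we let $\Omega$ be the union of the fibres.
The device of giving $x$ one coordinate for each face that avoids $x$ comes from the secret sharing scheme of
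Ito, Saito and Nishizeki \cite{ISN}, in which the faces are the unauthorised sets of participants.

The additive group $V=\bF_2^{\,\Delta}$ and the group $Q$ act on $\Omega$ by the rules
\begin{align*}
v &: (x,u)\mapsto (x,\,u+v|_{\Delta_x}) && \hbox{for } v\in V,\\
g &: (x,u)\mapsto (gx,\,gu) && \hbox{for } g\in Q, \hbox{ where } (gu)(\sigma)=u(g^{-1}\sigma).
\end{align*}
Together these give an action of the semi-direct product $G(\Delta)=V\rtimes Q$.

\begin{Lemma} \label{lem:stabiliser}
The group $G=G(\Delta)$ acts faithfully and transitively on $\Omega$.
If $B$ is a non-empty subset of $\Omega$, and $S$ is the set of all $x\in Q$ for which $B$ meets $\Omega_x$, then
$$
G_{(B)}=\{v\in V : v(\sigma)=0 \hbox{ for every face $\sigma$ that does not contain } S\}.
$$
In particular, $B$ is a base if and only if $S$ is not a face.
\end{Lemma}
\begin{proof}
The subgroup $V$ is transitive on each fibre, and $Q$ permutes the fibres regularly.
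Hence $G$ is transitive, and every element that fixes a point lies in $V$.
An element of $V$ fixes a given point of $\Omega_x$ if and only if it vanishes on $\Delta_x$.
The union of the sets $\Delta_x$ for $x\in S$ consists of the faces that do not contain $S$, and this gives the formula.
It follows that $G_{(B)}$ is trivial if and only if no face contains $S$, that is, if and only if $S$ is not a face.
Taking $B=\Omega$, we see that the action is faithful.
\end{proof}

\begin{Theorem} \label{thm:bases}
Let $\Delta$ be a $Q$-complex, and let $G=G(\Delta)$.
\begin{itemize}
\item[{\rm (a)}] The minimal bases for $G$ are the sets obtained by taking a minimal non-face $S$
and choosing one point of $\Omega_x$ for each $x\in S$. Hence $\cM(G)$ is the set of sizes of the minimal non-faces.
\item[{\rm (b)}] An integer $\ell$ lies in $\cI(G)$ if and only if some non-face of size $\ell$ contains a face of size $\ell-1$.
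\end{itemize}
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:stabiliser}, two points in the same fibre have the same stabiliser, and so a minimal or irredundant
base has at most one point in each fibre. Part (a) now follows from the last assertion of that lemma.

For (b), let $x_1,\dots,x_\ell$ be distinct elements of $Q$, let $\omega_i\in\Omega_{x_i}$, and put $S_i=\{x_1,\dots,x_i\}$.
If $(\omega_1,\dots,\omega_\ell)$ is an irredundant base, then $S_{\ell-1}$ is a face and $S_\ell$ is not.
Conversely, suppose $S_{\ell-1}$ is a face and $S_\ell$ is not. Then the $\omega_i$ form a base, and $G>G_{\omega_1}$.
For $1\le i<\ell$, the vector in $V$ whose only non-zero coordinate is at the face $S_i$ fixes $\omega_1,\dots,\omega_i$
and moves $\omega_{i+1}$. So the base is irredundant.
\end{proof}

For example, take $Q=\bZ_6\times\bZ_2$, and let the faces be the sets of size at most $3$ and the proper
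subsets of the two cosets of $\bZ_6\times\{0\}$. The minimal non-faces are the two cosets themselves
and the $4$-element sets that meet both of them. Hence $\cM(G(\Delta))=\{4,6\}$, which deals with the case singled out in \cite{DMS}.

It is asked in \cite{DMS} whether the groups whose minimal bases all have the same size admit a geometric
description like the one in \cite{CF}. The following consequence of Theorem \ref{thm:bases} shows that,
even for transitive groups of this kind, the minimal bases lying in a given set of points can form an
arbitrary uniform hypergraph. In particular they need not satisfy the exchange axiom.

\begin{Corollary} \label{cor:clutter}
Let $\cC$ be a non-empty family of subsets of a finite set $P$, each of size at least $2$ and none containing another.
Then there is a transitive group $G$ on a set containing $P$, such that the minimal bases contained in $P$ are the
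members of $\cC$, and $\cM(G)=\{|C| : C\in\cC\}$.
\end{Corollary}
\begin{proof}
Identify $P$ with the standard basis of $Q=\bZ_3^{\,|P|}$. The differences of ordered pairs of distinct elements of
$P$ are all distinct, so $P+g$ and $P+g'$ have at most one common point when $g\ne g'$.
Let $\Delta$ consist of the subsets of $Q$ that contain no translate of a member of $\cC$.
No such translate properly contains another, so these translates are the minimal non-faces, and the ones
lying in $P$ are the members of $\cC$. Now identify each $x\in P$ with $(x,0)\in\Omega$, and apply Theorem \ref{thm:bases}(a).
\end{proof}

\section{Complexes from Cartesian products}
\label{sec:products}

To control $\cM(G)$ and $\cI(G)$ at the same time, we need complexes with no large faces.
We obtain them from Cartesian products, using one factor for each number to be realised,
as Conder, Pisanski and \v{Z}itnik \cite{CPZ} do for arc-types.

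Let $X$ be a non-empty finite set of integers greater than $1$, let $b=\min X$, and let $k\ge\max X$.
For any group $R$, put
\begin{equation} \label{eq:Q}
Q=R\times\bZ_{k-1}\times\prod_{m\in X}\bZ_m .
\end{equation}
The cosets of the factor $\bZ_{k-1}$ will be called {\em solid lines}, and the cosets of the factors indexed by $X$ will be
called {\em hollow lines}. Two distinct lines have at most one point in common.
Joining two points whenever they lie on a line gives $|R|$ disjoint copies of the Cartesian product of the
complete graphs $K_{k-1}$ and $K_m$ (for $m\in X$). The factor $R$ will be used only to ensure that $Q$ has a GRR.

The following familiar property of Cartesian products will be needed twice.

\begin{Lemma} \label{lem:clique}
Let $S$ be a subset of a Cartesian product of sets, with $|S|\ge2$.
If every two elements of $S$ differ in exactly one coordinate, then this coordinate is the same for all pairs.
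\end{Lemma}
\begin{proof}
If $y$ and $z$ differ from $x$ in different coordinates, then they differ from each other in two coordinates.
Hence any two overlapping pairs use the same coordinate, and the result follows.
\end{proof}

Now let $\Delta=\Delta(X,k,R)$ consist of the following subsets of $Q$:
\begin{itemize}
\item[(i)] all subsets with fewer than $b$ elements;
\item[(ii)] all proper subsets of hollow lines;
\item[(iii)] all subsets of solid lines.
\end{itemize}

\begin{Theorem} \label{thm:product}
The family $\Delta=\Delta(X,k,R)$ is a $Q$-complex whose faces have size at most $k-1$, and the group $G=G(\Delta)$ satisfies
$$
\cM(G)=X \quad\hbox{and}\quad \cI(G)=\{b,b+1,\dots,k\}.
$$
\end{Theorem}
\begin{proof}
Clearly $\Delta$ is closed under subsets and left translations, and contains the singletons, and its members have size at most $k-1$.
A hollow line has at least $b\ge2$ points, and so is contained in no other line.
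Hence every hollow line is a minimal non-face. In particular $Q\notin\Delta$, and $X\subseteq\cM(G)$ by Theorem \ref{thm:bases}(a).

Next let $S$ be any minimal non-face. Then $|S|\ge b$, and $b\in X$, so suppose that $|S|>b$.
Every subset of $S$ of size $|S|-1$ is a face of type (ii) or (iii), and so lies in a line.
Since $|S|\ge3$, it follows that every two points of $S$ lie on a line, and by Lemma \ref{lem:clique} the whole of $S$ lies in one line.
As $S$ is not a face, it must be a complete hollow line. Thus $|S|\in X$, and therefore $\cM(G)=X$.

Finally, Theorem \ref{thm:bases}(b) shows that $\cI(G)\subseteq\{b,\dots,k\}$, and we know that $b\in\cI(G)$.
If $b<\ell\le k$, take $\ell-1$ points of a solid line, together with one point outside that line.
Since $\ell-1\ge2$, the resulting set lies in no line. It is therefore a non-face of size $\ell$ containing a face of size $\ell-1$,
and so $\ell\in\cI(G)$.
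\end{proof}

\section{Thickened graphs}
\label{sec:graphs}

In this section we show that under mild conditions, $G(\Delta)$ is the full automorphism group of a graph on $\Omega$.

Let $\Delta$ be a $Q$-complex, and let $Y$ be a GRR of $Q$. For distinct $x,y\in Q$, put
$$
C_{xy}=\begin{cases}
\Delta_x\cap\Delta_y & \hbox{if $x$ and $y$ are adjacent in $Y$},\\
(\Delta_x\cap\Delta_y)\setminus\{\emptyset\} & \hbox{otherwise.}
\end{cases}
$$
Define $\Gamma(\Delta,Y)$ to be the graph with vertex-set $\Omega$ in which
\begin{itemize}
\item[(a)] $(x,u)$ is adjacent to $(x,u')$ when $u$ and $u'$ differ in at least two coordinates, and
\item[(b)] for $x\ne y$, $(x,u)$ is adjacent to $(y,u')$ when $u$ and $u'$ agree on $C_{xy}$.
\end{itemize}
Thus each fibre induces the complement of a cube, and the edges between two fibres form a disjoint union of
complete bipartite graphs. The second rule is a variant of the thickened covers of \cite[Section 7]{CPZ},
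where two fibres are joined by either a matching or a single complete bipartite graph.
The standard basis vectors of $V$ correspond to the automorphisms used there that interchange two layers over part of the base graph.

\begin{Theorem} \label{thm:graph}
Let $Q$ be a group of order $n\ge8$, let $Y$ be a GRR of $Q$ with valency at most $(n-1)/2$,
and let $\Delta$ be a $Q$-complex in which every face has fewer than $(n-1)/2$ elements.
Then $\Gamma=\Gamma(\Delta,Y)$ is connected, and $\Aut(\Gamma)=G(\Delta)$.
\end{Theorem}
\begin{proof}
Both adjacency rules are preserved by $V$. They are also preserved by $Q$, since $C_{gx,gy}=gC_{xy}$ for all $g\in Q$.
Hence $G(\Delta)\le\Aut(\Gamma)$.

First we show that the fibres can be recognised from the graph. Let $D=|\Delta_x|$, which does not depend on $x$.
Counting the empty set and the singletons, we have $D\ge n$, and similarly $|C_{xy}|\ge n-2$ for all $x\ne y$.
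So the number of neighbours of a vertex outside its own fibre is at most
$$
(n-1)\,2^{D-(n-2)}\le 2^{D-3}.
$$
A common neighbour of two vertices in different fibres is outside the fibre of at least one of them,
and so two such vertices have at most $2^{D-2}$ common neighbours.
On the other hand, two vertices in the same fibre have at least $2^D-2(D+1)\ge2^{D-1}$ common neighbours.
Hence $\Aut(\Gamma)$ permutes the fibres. Since there are edges between every two fibres, this also shows that $\Gamma$ is connected.

Now let $\alpha\in\Aut(\Gamma)$, and suppose $\alpha$ takes $\Omega_x$ to $\Omega_{x'}$ for each $x\in Q$.
The restriction of $\alpha$ to $\Omega_x$ is an isomorphism of cubes, and so consists of a bijection of coordinates
$\pi_x:\Delta_x\to\Delta_{x'}$ followed by a translation. For $\sigma\in\Delta_x$, let
$$
T(x,\sigma)=\{y\in Q\setminus\{x\} : \sigma\in C_{xy}\}.
$$
If two vertices of $\Omega_x$ differ only in the coordinate $\sigma$, then for $y\ne x$ they have different
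neighbourhoods in $\Omega_y$ precisely when $y\in T(x,\sigma)$.
Therefore the permutation $y\mapsto y'$ takes $T(x,\sigma)$ to $T(x',\pi_x(\sigma))$.

The set $T(x,\emptyset)$ is the neighbourhood of $x$ in $Y$, and has at most $(n-1)/2$ elements.
For $\sigma\ne\emptyset$ we have $T(x,\sigma)=Q\setminus(\sigma\cup\{x\})$, which has more than $(n-1)/2$ elements.
It follows that $\pi_x(\emptyset)=\emptyset$ for all $x$, and hence that $y\mapsto y'$ is an automorphism of $Y$.
After composing $\alpha$ with an element of $Q$, we may assume that $x'=x$ for all $x$.
For fixed $x$ the sets $T(x,\sigma)$ are distinct, so each $\pi_x$ is now the identity.
Thus there are vectors $t_x\in\bF_2^{\,\Delta_x}$ such that $\alpha$ takes $(x,u)$ to $(x,u+t_x)$.

Finally, $(x,0)$ is adjacent to $(y,0)$ whenever $x\ne y$, and so $t_x$ and $t_y$ agree on $C_{xy}$.
For a non-empty face $\sigma$, this says that $t_x(\sigma)$ has the same value for all $x\notin\sigma$.
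The same holds for $\sigma=\emptyset$, because $Y$ is connected.
Hence the $t_x$ are the restrictions of a single vector in $V$, and $\alpha\in V$, as required.
\end{proof}

\section{Building blocks for simple groups}
\label{sec:blocks}

We now turn to the groups $\PSL(2,q)$, where $q=p^f\ge4$ and $p$ is prime. Our point stabilisers will be $p$-groups,
and the first lemma reduces the study of their minimal bases to a question about subspaces of $\bF_q$.

Let $H$ be a non-zero $\bF_p$-subspace of $\bF_q$. We say that a sequence $(\lambda_1,\dots,\lambda_k)$ of non-zero
elements of $\bF_q$ is {\em critical\/} for $H$ if the $k$ subspaces $\lambda_j^{-1}H$ have zero intersection,
while every $k-1$ of them have non-zero intersection.
We identify $H$ with the subgroup of $\PSL(2,q)$ consisting of the maps $z\mapsto z+h$ of the projective line, for $h\in H$.

\begin{Lemma} \label{lem:psl}
Let $G=\PSL(2,q)$ act on the cosets of $H$. Then $\min\cM(G)=2$, and an integer $k\ge3$ lies in $\cM(G)$
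if and only if some sequence of $k$ non-zero squares in $\bF_q$ is critical for $H$.
\end{Lemma}
\begin{proof}
The action is faithful because $G$ is simple, and the point stabilisers are the conjugates of $H$.
Each non-trivial element of $H$ fixes $\infty$ and no other point of the projective line.
So every conjugate of $H$ has a unique fixed point on that line, and conjugates with different fixed points intersect trivially.
This gives $\min\cM(G)=2$. It also shows that in a minimal base with three or more points, all the stabilisers
have the same fixed point, which we may take to be $\infty$.
The stabiliser of $\infty$ in $G$ consists of the maps $z\mapsto\lambda z+t$ with $\lambda$ a non-zero square,
and hence the conjugates of $H$ that fix $\infty$ are the subgroups $\lambda^{-1}H$ for these $\lambda$.
The result follows.
\end{proof}

We will construct $H$ inside a polynomial ring, where unique factorisation controls its intersections with its
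multiples, and then evaluate the polynomials at powers of an element of large degree.
Arguments of this kind are used for Sidon spaces in coding theory, where the aim is to make all such intersections small; see \cite{RRT}.

Let $X$ be a non-empty finite set of integers greater than $1$, and let $P$ be the polynomial ring over $\bF_p$ in the variables
$a_{m,i}$ and $b_{m,i}$, for $m\in X$ and $1\le i\le m$. For each $m\in X$, let $A_m$ and $B_m$ be the spaces spanned
by the $a_{m,i}$ and by the $b_{m,i}$ respectively. We make these two spaces dual to each other, by setting
$\langle a_{m,i},b_{m,j}\rangle=\langle b_{m,j},a_{m,i}\rangle=\delta_{ij}$. Then we define
$$
H_0=\Bigl\{\ \sum_{m\in X}\,\sum_{i,j=1}^{m}c_{m,i,j}\,a_{m,i}b_{m,j} \ : \
\sum_{i=1}^{m}c_{m,i,i}=0 \ \hbox{ for every } m\in X\Bigr\},
$$
where the coefficients lie in $\bF_p$. So $H_0$ is a direct sum, with one space of $m\times m$ matrices of trace zero for each $m\in X$.

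\begin{Lemma} \label{lem:factors}
Let $u$ and $v$ be non-zero linear forms in $P$. Then $uv\in H_0$ if and only if, for some $m\in X$,
one of $u$ and $v$ lies in $A_m$, the other lies in $B_m$, and $\langle u,v\rangle=0$.
\end{Lemma}
\begin{proof}
Suppose $uv\in H_0$. Then $uv$ is homogeneous of degree $1$ in the $a$-variables and of degree $1$ in the $b$-variables.
Hence one factor, say $u$, involves only $a$-variables, and the other involves only $b$-variables.
The coefficient of $a_{m,i}b_{m',j}$ in $uv$ is the product of the coefficient of $a_{m,i}$ in $u$ and that of $b_{m',j}$ in $v$,
and it must vanish when $m\ne m'$. Thus $u\in A_m$ and $v\in B_m$ for a single $m$.
For any such $u$ and $v$, the trace of the matrix of coefficients of $uv$ is $\langle u,v\rangle$, and both implications follow.
\end{proof}

Let $s=2\sum_{m\in X}m$ be the number of variables, and suppose from now on that $f\ge5^s$.
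Let $\gamma$ be the square of a primitive element of $\bF_q$. Its order is at least $(q-1)/2$, so it lies in no proper subfield,
and $1,\gamma,\dots,\gamma^{f-1}$ are linearly independent over $\bF_p$.
Let $\varphi:P\to\bF_q$ be the ring homomorphism that takes the $s$ variables, in some order, to
$\gamma,\gamma^5,\dots,\gamma^{5^{s-1}}$.
Distinct monomials of degree at most $4$ are taken to powers of $\gamma$ with distinct exponents less than $5^s$, and therefore
\begin{equation} \label{eq:injective}
\hbox{$\varphi$ is injective on the set of polynomials of degree at most $4$.}
\end{equation}
We take $H=\varphi(H_0)$.

\begin{Lemma} \label{lem:exists}
For every $m\in X$, there is a sequence of $m$ non-zero squares that is critical for $H$.
\end{Lemma}
\begin{proof}
Write $a_i=a_{m,i}$ and $b_j=b_{m,j}$, and put $\lambda_j=\varphi(b_j)$ for $1\le j\le m$. These are non-zero squares.
For each $i$, the non-zero element $\varphi(a_i)$ lies in $\lambda_j^{-1}H$ for all $j\ne i$.

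Suppose that some $e\ne0$ lies in all the $\lambda_j^{-1}H$, say $e\lambda_j=\varphi(h_j)$ with $0\ne h_j\in H_0$.
Then $h_1b_j=h_jb_1$ for all $j$, by \eqref{eq:injective}. Taking $j=2$, we find that $h_1=ub_1$ for some non-zero linear form $u$,
and then $h_j=ub_j$ for all $j$. By Lemma \ref{lem:factors} we have $u\in A_m$ and $\langle u,b_j\rangle=0$ for all $j$, which is impossible.
\end{proof}

The next lemma shows that no other lengths occur, apart from very small ones.

\begin{Lemma} \label{lem:only}
If $(\lambda_1,\dots,\lambda_k)$ is critical for $H$, and $k\ge4$, then $k\in X$.
\end{Lemma}
\begin{proof}
For non-zero elements of $P$ or of $\bF_q$, we write $y\sim z$ to mean that $y$ is a multiple of $z$ by an element of $\bF_p^*$.

By hypothesis there are non-zero elements $e_1,\dots,e_k$ of $\bF_q$ such that
$$
e_i\lambda_j\in H \ \hbox{ for } i\ne j, \quad\hbox{and}\quad e_i\lambda_i\notin H \ \hbox{ for all } i.
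$$
As $H$ is an $\bF_p$-subspace, it follows that $e_i\not\sim e_j$ and $\lambda_i\not\sim\lambda_j$ whenever $i\ne j$.
For $i\ne j$, let $h_{ij}$ be the element of $H_0$ with $\varphi(h_{ij})=e_i\lambda_j$.
We regard the $h_{ij}$ as the entries of a $k\times k$ array with empty diagonal.
No two entries in the same row or the same column are related by $\sim$.
Note also that the bipartite graph joining row $i$ to column $j$ whenever $i\ne j$ is connected.

Let $i,i',j,j'$ be distinct. Then by \eqref{eq:injective},
\begin{equation} \label{eq:minor}
h_{ij}\,h_{i'j'}=h_{ij'}\,h_{i'j}.
\end{equation}
If $h_{ij}$ were irreducible, then unique factorisation would give $h_{ij}\sim h_{ij'}$ or $h_{ij}\sim h_{i'j}$, which is not so.
Since $k\ge4$, suitable $i'$ and $j'$ exist for all $i\ne j$. Hence every entry is a product of two linear forms.
By Lemma \ref{lem:factors}, one of these involves only $a$-variables and the other only $b$-variables.
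We call them the {\em $a$-factor\/} and the {\em $b$-factor\/} of the entry, and consider them only up to $\sim$.

By \eqref{eq:minor}, each of the two factors of $h_{ij}$ divides $h_{ij'}$ or $h_{i'j}$, and they cannot both divide the same one of these.
Therefore
\begin{equation} \label{eq:share}
\hbox{$h_{ij}$ shares exactly one factor with $h_{ij'}$, and exactly the other with $h_{i'j}$.}
\end{equation}
In particular, every two entries in the same row share exactly one factor.
Applying Lemma \ref{lem:clique} to the pairs ($a$-factor, $b$-factor), we find that all entries in row $i$ have a common factor $u_i$.
Similarly, all entries in column $j$ have a common factor $v_j$. Then \eqref{eq:share} gives
$$
h_{ij}\sim u_iv_j \quad\hbox{for all } i\ne j.
$$

We now use the connectedness of the bipartite graph on rows and columns twice.
First, with Lemma \ref{lem:factors} it shows that for a single $m\in X$, all the $u_i$ lie in one of the spaces $A_m$ and $B_m$,
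all the $v_j$ lie in the other, and $\langle u_i,v_j\rangle=0$ for $i\ne j$.
Second, since $\lambda_j/\varphi(v_j)\sim\varphi(u_i)/e_i$ for all $i\ne j$, it shows that there is a non-zero $\mu\in\bF_q$ such that
$$
\lambda_j\sim\mu\,\varphi(v_j) \quad\hbox{and}\quad e_i\sim\mu^{-1}\varphi(u_i) \quad\hbox{for all $i$ and $j$}.
$$
Then $\varphi(u_iv_i)\sim e_i\lambda_i\notin H$, and so $\langle u_i,v_i\rangle\ne0$ by Lemma \ref{lem:factors}.
It follows that $v_1,\dots,v_k$ are linearly independent, and hence $k\le m$.

If $k<m$, then the space containing the $u_i$ has a non-zero element $u$ with $\langle u,v_j\rangle=0$ for all $j$.
In that case $\mu^{-1}\varphi(u)$ is a non-zero element of every $\lambda_j^{-1}H$, which is a contradiction.
Thus $k=m\in X$.
\end{proof}

\section{Realisability}
\label{sec:realise}

We can now prove our main theorem.

\begin{Theorem} \label{thm:main}
Let $X$ and $J$ be non-empty finite sets of positive integers. Then the following are equivalent:
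\begin{itemize}
\item[{\rm (a)}] there is a transitive permutation group $G$ with $\cM(G)=X$ and $\cI(G)=J$;
\item[{\rm (b)}] there is a metabelian transitive permutation group $G$ with $\cM(G)=X$ and $\cI(G)=J$;
\item[{\rm (c)}] there are infinitely many connected vertex-transitive graphs $\Gamma$ with $\cM(\Aut(\Gamma))=X$ and $\cI(\Aut(\Gamma))=J$;
\item[{\rm (d)}] either $X=J=\{1\}$, or $1\notin X$ and $J=\{\min X,\dots,k\}$ for some $k\ge\max X$.
\end{itemize}
\end{Theorem}
\begin{proof}
Each of (b) and (c) implies (a). Suppose (a) holds. If $1\in X$, then $G$ is regular, and $X=J=\{1\}$.
In any case $J$ is an interval by Theorem \ref{thm:interval}, and it contains $X$ and has the same least element. So (a) implies (d).

Now suppose (d) holds. If $X=J=\{1\}$, then regular cyclic groups give (b), and Theorem \ref{thm:grr} gives (c).
Otherwise let $Q$ be as in \eqref{eq:Q}, and let $\Delta=\Delta(X,k,R)$.
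By Theorem \ref{thm:product}, for every choice of $R$ the transitive group $G(\Delta)=V\rtimes Q$ has the required sets $\cM$ and $\cI$.

If $R$ is trivial, then $V$ and $Q$ are abelian, and we obtain (b).

If $R$ is an alternating group of degree at least $5$, then $Q$ is non-soluble, and its order $n$ is at least $120(k-1)$.
By Theorem \ref{thm:grr} it has a GRR $Y$ of valency at most $(n-1)/2$, and the faces of $\Delta$ have size at most $k-1<(n-1)/2$.
Hence by Theorem \ref{thm:graph}, the graph $\Gamma(\Delta,Y)$ is connected and has automorphism group $G(\Delta)$.
The orders of these graphs are unbounded as $R$ varies, and we obtain (c).
\end{proof}

In particular, Conjecture 1.4 of \cite{DMS} is true:

\begin{Corollary} \label{cor:conjecture}
Every non-empty finite set of integers greater than $1$ is the set of sizes of the minimal bases of a transitive
permutation group, and is the set of sizes of the minimal determining sets of a connected vertex-transitive graph.
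\end{Corollary}

Finally, we combine the lemmas of Section \ref{sec:blocks}.

\begin{Theorem} \label{thm:simple}
Let $X$ be a finite set of integers greater than $1$ that contains $2$ and $3$, and let $s=2\sum_{m\in X}m$.
Then for every prime $p$ and every $f\ge5^s$, the simple group $G=\PSL(2,p^f)$ has a faithful transitive action in which $\cM(G)=X$.
\end{Theorem}
\begin{proof}
Let $G$ act on the cosets of the subgroup $H=\varphi(H_0)$.
By Lemmas \ref{lem:psl} and \ref{lem:exists} we have $X\subseteq\cM(G)$,
and by Lemmas \ref{lem:psl} and \ref{lem:only} we have $\cM(G)\subseteq X\cup\{2,3\}=X$.
\end{proof}

Recall that a permutation group is {\em quasiprimitive\/} if all its non-trivial normal subgroups are transitive.
Every primitive group has this property, and so does every transitive simple group.

\begin{Corollary} \label{cor:quasi}
For quasiprimitive groups $G$, the set $\cM(G)$ can have arbitrarily many gaps, of arbitrarily prescribed lengths.
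\end{Corollary}

\end{document}
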